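\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gm}{\Gamma_1}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\inv}{inv}

\title{Robinson approximation of noisy data by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Robinson similarity matrix, the entries of each row and column never
increase as one moves away from the diagonal. The parameter $\gm$ of
Ghandehari and Janssen adds up the violations of this condition. They proved
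that every symmetric matrix $A$ with entries in $[0,1]$ is within normalized
$\ell^1$-distance $26\,\gm(A)^{1/3}$ of a Robinson matrix, which can be found
in polynomial time and is binary if $A$ is. We give a short, self-contained
proof of this theorem. The Robinson matrix is obtained by sorting the rows,
and then the columns, of the upper triangle of $A$, and the error is
controlled by a single inequality for sequences. The proof yields the stronger
bound $4\sqrt2\,\gm(A)^{1/2}$, whose exponent is best possible.
\end{abstract}

\section{Introduction}

Similarity data often reflect a hidden linear order. Archeological deposits
of about the same age contain similar artifacts, and species that live at
about the same altitude tend to be observed together. The task of recovering
the order from the similarities is known as \emph{seriation}. It goes back to
Robinson \cite{Robinson}, and its many applications are surveyed in
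\cite{Liiv}. When the data are perfect and the items are listed in the right
order, similarities decrease away from the diagonal of the data matrix. Such a
matrix is called a \emph{Robinson matrix}.

If some ordering of the items produces a Robinson matrix, then one can be
found efficiently; see for instance \cite{Atkins,PreaFortin}. Noise makes the
problem much harder. Choosing the ordering and the Robinson matrix that best
fit the data in the $\ell^\infty$-norm is NP-hard \cite{CFS}, although the
optimum can be approximated within a factor of 16 \cite{CS}.

Ghandehari and Janssen \cite{GJ} proposed to judge an ordering by a parameter
$\gm$, the normalized total size of all violations of the Robinson condition.
Their main theorem justifies this proposal: if $A$ is symmetric with entries
in $[0,1]$, then one can compute in polynomial time a Robinson matrix $R$,
binary if $A$ is, with $\|A-R\|_1\le 26\,\gm(A)^{1/3}$. Their proof has three
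stages. A binary matrix is first approximated by comparing counts in corner
regions with a threshold, and the error is estimated by a covering argument
along the boundary of the resulting region. General matrices are then split
into binary layers. Lastly, a preprocessing algorithm, analyzed through the
decrease of $\gm$ at each of its steps, raises the exponent from $1/4$ to
$1/3$. Later work \cite{GJ2,GM} uses corner regions to obtain Robinson
approximations of graphons, for other parameters and in the cut norm. We are
not aware of another published proof of the theorem of \cite{GJ}, or of an
improvement of its exponent.

In this article, we show that two rounds of sorting can replace this
construction. We sort each row of the upper triangle of $A$, and then each
column. The result is a Robinson matrix $R$, and we prove in
Theorem~\ref{thm:main} that $\|A-R\|_1\le 4\sqrt2\,\gm(A)^{1/2}$. Since $\gm$
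is a sum of contributions from single rows and columns, the error analysis is
one-dimensional. It needs no covering, no preprocessing and no tuning of
parameters. The running time falls to $O(n^2\log n)$, from the $O(mn^4)$ given
in \cite{GJ} for an $n\times n$ matrix with $m$ distinct entries.

The ideas we use are well known for rectangular arrays. That sorting the
columns of such an array keeps its rows sorted is a classical fact; see Gale
and Karp \cite{GK}. The closest earlier work is on monotonicity testing, by
Goldreich et al.\ \cite{GGLRS} and Dodis et al.\ \cite{DGLRRS}. There, a
Boolean function on a grid is sorted one coordinate at a time, so as to bound
its distance from monotonicity by the violations along lines. The quadratic
relation between inversions and distance for binary sequences also comes from
that work, and the binary case of our proof can be seen as a triangular
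version of their argument. That sorting does not increase distances is
standard, and is used for functions of several variables in \cite{CFG,BCS}.
The passage from binary to real values through level sets appears in
\cite{BRY}, as well as in \cite{GJ}. Our contribution is to observe that these
ideas apply to the Robinson property and to $\gm$, and to condense the error
analysis into one inequality (Lemma~\ref{lem:sequence}). The proof of
Theorem~\ref{thm:main} does not rely on any of the cited results.

The article has the following structure. Section~\ref{sec:def} contains the
definitions, the main theorem, an example showing that its exponent is
optimal, and a corollary for graphs. In Section~\ref{sec:alg}, we describe the
algorithm and check that it returns a Robinson matrix. In
Section~\ref{sec:error}, we bound its error, which completes the proof. We
close with two questions.

\section{Definitions and main results}\label{sec:def}

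We follow the notation of \cite{GJ}. The symmetric $n\times n$ matrices with
entries in $[0,1]$ form the set $\An$. A matrix or sequence is \emph{binary}
if each of its entries is 0 or 1. We write
$\|A\|_1=\frac1{n^2}\sum_{i,j=1}^n|A_{i,j}|$ and $[u]_+=\max\{u,0\}$.

\begin{definition}\label{def:robinson}
We call $A\in\An$ a \emph{Robinson matrix} if
$A_{i,j}\le\min\{A_{i,k},A_{k,j}\}$ whenever $i<k<j$. For any $A\in\An$, we
set
\[
\gm(A)=\frac1{n^3}\sum_{1\le i<k<j\le n}
\Big([A_{i,j}-A_{i,k}]_+ + [A_{i,j}-A_{k,j}]_+\Big).
\]
\end{definition}

Observe that $0\le\gm(A)\le 2\binom n3/n^3<1$, so
$\gm(A)^{1/2}\le\gm(A)^{1/3}$. The second inequality in our main result is
therefore immediate. We include it to show that the theorem of \cite{GJ}
follows in full.

\begin{theorem}\label{thm:main}
Given $A\in\An$, one can compute in $O(n^2\log n)$ steps a Robinson matrix
$R\in\An$ which satisfies
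\[
\|A-R\|_1\le 4\sqrt2\,\gm(A)^{1/2}\le 26\,\gm(A)^{1/3}.
\]
The matrix $R$ has the same diagonal as $A$, and its entries above the
diagonal are a rearrangement of those of $A$. In particular, $R$ is binary
whenever $A$ is.
\end{theorem}

The next lemma is not needed for the proof. It shows that no exponent larger
than $1/2$ is possible, whatever the constant, since $q/n$ can be taken
arbitrarily small.

\begin{lemma}\label{lem:sharp}
Let $q\ge1$ and $n\ge4q$ be integers. Define $A\in\An$ by $A_{i,j}=1$ if
$q<|i-j|\le2q$, and $A_{i,j}=0$ otherwise. Then $0<\gm(A)\le2q^2/n^2$, and
every Robinson matrix $Q\in\An$ satisfies $\|A-Q\|_1\ge\gm(A)^{1/2}$.
\end{lemma}

\begin{proof}
The number of ones above the diagonal is $N=\sum_{l=q+1}^{2q}(n-l)$, so
$qn/2\le N\le qn$. Between each of them and the diagonal, there are exactly
$q$ zeros in its row and $q$ zeros in its column. Thus $\gm(A)=2qN/n^3$, which
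gives the first assertion. If $i<j$ and $A_{i,j}=1$, then $i<j-q$ and
$A_{i,j-q}=0$, so
\[
|A_{i,j}-Q_{i,j}|+|A_{i,j-q}-Q_{i,j-q}|\ge 1-Q_{i,j}+Q_{i,j-q}\ge1.
\]
These $N$ pairs of cells are disjoint and lie above the diagonal. By symmetry,
$\|A-Q\|_1\ge2N/n^2$, and hence
$\|A-Q\|_1^2\ge4N^2/n^4\ge2qN/n^3=\gm(A)$.
\end{proof}

As in \cite{GJ}, the binary case has a consequence for graphs. A graph is a
unit interval graph if and only if its adjacency matrix is Robinson for some
ordering of the vertices \cite{Roberts,LO}. If two graphs on $\{1,\dots,n\}$
have adjacency matrices $A$ and $R$, then it takes $\frac{n^2}{2}\|A-R\|_1$
edge additions and deletions to turn one into the other. Theorem~\ref{thm:main}
thus gives the following.

\begin{corollary}
Let $G$ be a graph on $\{1,\dots,n\}$ with adjacency matrix $A$. Then $G$ can
be turned into a unit interval graph with the same number of edges by at most
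$2\sqrt2\,n^2\,\gm(A)^{1/2}$ edge additions and deletions.
\end{corollary}

\section{Robinson similarity approximation by sorting}\label{sec:alg}

We read the rows and columns of the upper triangle outwards from the diagonal.
That is, for $A\in\An$ and $1\le i,j\le n$, we let
\[
r_i(A)=(A_{i,i+1},A_{i,i+2},\dots,A_{i,n}),\qquad
c_j(A)=(A_{j-1,j},A_{j-2,j},\dots,A_{1,j}),
\]
where $r_n(A)$ and $c_1(A)$ are empty. Then $A$ is Robinson exactly when all
these sequences are non-increasing. For a sequence $x$, let $x\dn$ denote its
rearrangement in non-increasing order. Algorithm~\ref{alg:sort} applies this
operation first to the rows and then to the columns; see
Figure~\ref{fig:example}.

\begin{algorithm}[ht]
\caption{Robinson approximation by sorting}\label{alg:sort}
\begin{algorithmic}
\STATE \textbf{input:} matrix $A\in\An$
\STATE \textbf{output:} Robinson matrix $R\in\An$
\STATE $S\gets$ the symmetric matrix with the diagonal of $A$ and
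       $r_i(S)=r_i(A)\dn$ for all $i$
\STATE $R\gets$ the symmetric matrix with the diagonal of $A$ and
       $c_j(R)=c_j(S)\dn$ for all $j$
\RETURN $R$
\end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\[
\underset{\textstyle A}{\begin{pmatrix}
\ast&1&0&1&1\\ &\ast&0&1&0\\ &&\ast&0&1\\ &&&\ast&1\\ &&&&\ast
\end{pmatrix}}
\xrightarrow{\text{ rows }}
\underset{\textstyle S}{\begin{pmatrix}
\ast&1&1&1&0\\ &\ast&1&0&0\\ &&\ast&1&0\\ &&&\ast&1\\ &&&&\ast
\end{pmatrix}}
\xrightarrow{\text{ columns }}
\underset{\textstyle R}{\begin{pmatrix}
\ast&1&1&0&0\\ &\ast&1&1&0\\ &&\ast&1&0\\ &&&\ast&1\\ &&&&\ast
\end{pmatrix}}
\]
\caption{The two steps of Algorithm~\ref{alg:sort}, shown on the upper
triangle.}\label{fig:example}
\end{figure}

The algorithm sorts $2n$ sequences of length less than $n$, so it takes
$O(n^2\log n)$ steps. It keeps the diagonal and rearranges the entries above
it. We now check that the second step does not undo the first.

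\begin{lemma}\label{lem:robinson}
The output $R$ of Algorithm~\ref{alg:sort} is a Robinson matrix.
\end{lemma}

\begin{proof}
Each $c_j(R)$ is non-increasing by construction. It remains to show that
$R_{i,j}\le R_{i,k}$ for $i<k<j$. Since $R_{i,k}$ is the $i$-th smallest entry
of $c_k(S)$, there are at least $i$ indices $h<k$ with $S_{h,k}\le R_{i,k}$.
For each of them, $S_{h,j}\le S_{h,k}\le R_{i,k}$, because $r_h(S)$ is
non-increasing. So at least $i$ entries of $c_j(S)$ are at most $R_{i,k}$.
Hence the $i$-th smallest entry of $c_j(S)$, which is $R_{i,j}$, is at most
$R_{i,k}$.
\end{proof}

\section{Bounding the error of the approximation}\label{sec:error}

For a real sequence $x=(x_1,\dots,x_m)$, let
\[
|x|_1=\sum_{k=1}^m|x_k|\qquad\text{and}\qquad
\inv(x)=\sum_{1\le k<l\le m}[x_l-x_k]_+ .
\]
If $x$ is binary, then $\inv(x)$ counts the pairs in which a zero precedes a
one. In this notation, the definition of $\gm$ reads
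\begin{equation}\label{eq:split}
n^3\,\gm(A)=\sum_{i=1}^n\inv(r_i(A))+\sum_{j=1}^n\inv(c_j(A)).
\end{equation}
The following lemma handles both steps of the algorithm.

\begin{lemma}\label{lem:sequence}
For all $x,y\in[0,1]^m$, we have
\[
|x-y\dn|_1\le|x-y|_1+2\sqrt{\inv(x)}.
\]
\end{lemma}

\begin{proof}
We begin with binary $x$ and $y$. Suppose $y$ has $p$ ones, so that the ones
of $y\dn$ fill the first $p$ positions. Let $a$ be the number of zeros of $x$
in these positions, and $b$ the number of ones of $x$ in the remaining
positions. Since $x$ has $p-a+b$ ones, we have $|a-b|\le|x-y|_1$. Since each
of the $a$ zeros precedes each of the $b$ ones, we have $ab\le\inv(x)$.
Therefore,
\[
|x-y\dn|_1=a+b=|a-b|+2\min\{a,b\}\le|x-y|_1+2\sqrt{\inv(x)}.
\]

We now turn to general $x$ and $y$. For $u,t\in[0,1]$, put $u^{(t)}=1$ if
$u\ge t$ and $u^{(t)}=0$ otherwise, and apply this to sequences entry by
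entry. Then $(y\dn)^{(t)}=(y^{(t)})\dn$, and for $u,v\in[0,1]$,
\[
[u-v]_+=\int_0^1[u^{(t)}-v^{(t)}]_+\,dt,\qquad
|u-v|=\int_0^1|u^{(t)}-v^{(t)}|\,dt.
\]
Integrating the binary case for $x^{(t)}$ and $y^{(t)}$ over $t$, and using
the concavity of the square root, we obtain
\[
|x-y\dn|_1\le|x-y|_1+2\int_0^1\sqrt{\inv(x^{(t)})}\,dt
\le|x-y|_1+2\sqrt{\inv(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ and $R$ be the matrices computed by Algorithm~\ref{alg:sort}. By
Section~\ref{sec:alg}, only the bound on $\|A-R\|_1$ is left to prove. For
$B,C\in\An$, let $D(B,C)=\sum_{i<j}|B_{i,j}-C_{i,j}|$. This sum can be taken
row by row or column by column. Lemma~\ref{lem:sequence} with $x=y=r_i(A)$,
summed over $i$, gives
\[
D(A,S)\le2\sum_{i=1}^n\sqrt{\inv(r_i(A))}.
\]
The same lemma with $x=c_j(A)$ and $y=c_j(S)$, summed over $j$, gives
\[
D(A,R)\le D(A,S)+2\sum_{j=1}^n\sqrt{\inv(c_j(A))}.
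\]
We combine the two bounds and apply the Cauchy--Schwarz inequality to the $2n$
square roots. By (\ref{eq:split}), this yields
$D(A,R)\le2\sqrt{2n\cdot n^3\,\gm(A)}$. As $A$ and $R$ are symmetric and have
the same diagonal,
\[
\|A-R\|_1=\frac{2}{n^2}\,D(A,R)\le4\sqrt2\,\gm(A)^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:two}
The matrix $R$ is also within a factor of 2 of the best Robinson
approximation; compare \cite[Section~2]{BCS} for grids. Indeed, let $Q\in\An$
be Robinson, so that $\inv(r_i(Q))=\inv(c_j(Q))=0$ for all $i,j$. Apply
Lemma~\ref{lem:sequence} to the pairs $(x,y)=(c_j(Q),c_j(S))$ and
$(x,y)=(r_i(Q),r_i(A))$. Summing, we get $D(Q,R)\le D(Q,S)\le D(Q,A)$. Hence
$D(A,R)\le2D(A,Q)$, and so $\|A-R\|_1\le2\|A-Q\|_1$.
\end{remark}

\section{Conclusions and further work}

Sorting the rows and then the columns of the upper triangle turns any
$A\in\An$ into a Robinson matrix at distance at most $4\sqrt2\,\gm(A)^{1/2}$
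from $A$. This proves the theorem of Ghandehari and Janssen with the optimal
exponent. By Lemma~\ref{lem:sharp} and Theorem~\ref{thm:main}, the smallest
constant $C$ for which every $A$ is within $C\,\gm(A)^{1/2}$ of a Robinson
matrix lies between $1$ and $4\sqrt2$. We have not tried to optimize either
bound, and it would be interesting to determine this constant.

A second question concerns graphons. The parameters studied in \cite{GJ2,GM}
are continuous in the cut norm, and our argument does not apply to them, since
it counts violations entry by entry. One may ask whether sorting, preceded by
local averaging, leads to simpler proofs or better exponents in that setting.

\end{document}
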